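\documentclass[pra,twocolumn,amsmath,amssymb,nofootinbib]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Eqref}[1]{Eq.~\eqref{#1}}
\newcommand{\STr}{\mathrm{STr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bs}{\bar{\sigma}}
\newcommand{\GT}{G_{\text{T}}}

\begin{document}

\title{Exact critical exponents of curvature-ghost couplings in
Quantum Einstein Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the couplings of the Faddeev-Popov ghosts to curvature in
asymptotically safe quantum gravity, using the untruncated functional
renormalisation group in the Landau-DeWitt gauge. We show that the critical
exponents of the non-derivative curvature-ghost couplings are those of the
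gravitational sector, lowered by $d-2+\eta_c$ for each ghost pair, where
$\eta_c$ is the ghost anomalous dimension. One transverse traceless component
of the ghost-graviton vertex is not renormalised. At a fixed point where it is
nonzero, the graviton anomalous dimension therefore obeys
$\eta_h+2\eta_c=2-d$. The couplings to the background curvature have the exact
flow $\partial_t\zeta=\eta_c\zeta$, and the coupling to the quantum Einstein
equation has the exponent $\eta_h$. Even when they are asymptotically free,
none of these couplings is a free parameter of quantum gravity.
\end{abstract}

\maketitle

\section{Introduction}

A quantum field theory of the metric is predictive at all scales only if
finitely many parameters suffice to specify it. Perturbation theory based on
the Einstein-Hilbert action fails this test \cite{tHooft,Goroff}. In
Weinberg's asymptotic-safety scenario \cite{Weinberg}, the ultraviolet (UV)
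limit is instead taken at a non-Gau\ss ian fixed point (NGFP) of the
renormalisation group (RG). The free parameters are then counted by the
relevant directions of this fixed point. In a gauge-fixed formulation, the
count has to address operators containing Faddeev-Popov ghosts as well.

The standard framework for this problem is the Wetterich equation
\cite{Wetterich} for the effective average action,
\begin{equation}
\partial_t\Gamma_k=\frac12\STr\big[(\Gamma_k^{(2)}+R_k)^{-1}\partial_tR_k\big],
\qquad t=\ln k .
\label{eq:wetterich}
\end{equation}
It involves the Hessian $\Gamma_k^{(2)}$ with respect to the fluctuating
fields and a regulator $R_k$ which decouples the modes below the scale $k$.
Following Reuter's formulation for gravity \cite{Reuter}, an NGFP has been
found in the Einstein-Hilbert truncation and its higher-derivative extensions
\cite{Lauscher,Codello,Benedetti}, and in vertex expansions \cite{Denz}. For
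reviews of the resulting theory, Quantum Einstein Gravity (QEG), see
\cite{Bonanno,PawlowskiReichert}.

The flow of the ghost sector was first studied by Eichhorn, Gies and Scherer
\cite{EGS}. They added the operator $\bar\zeta\int\sqrt\gamma\,R\,\bar
c_\mu c^\mu$ to the Einstein-Hilbert truncation and evaluated the tadpole of
the transverse traceless (TT) graviton. The coupling came out asymptotically
free, with exponent $1.404-\eta_c$ in $d=4$. Whether it is an independent
parameter was left open. Later work has determined the ghost anomalous
dimension $\eta_c$ \cite{Groh,EG} and its momentum dependence
\cite{KnorrSchiffer,Knorr} in various truncations. Eichhorn \cite{Eichhorn}
has shown that derivative self-interactions of the ghosts are generated, and
has stressed how hard it would be to interpret relevant ghost couplings. To
our knowledge, the exponent of the curvature-ghost coupling has not been
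determined beyond the TT tadpole.

In this work, we treat this problem without a truncation. We build on two
ideas. The first is the ghost equation of Landau-gauge Yang-Mills theory
\cite{Blasi,Grassi}, which underlies Taylor's non-renormalisation theorem
\cite{Taylor} and the scaling relation between ghost and gluon
\cite{vonSmekal}. Gravitational counterparts are known in the Palatini
formulation \cite{Piguet} and in perturbative higher-derivative gravity on
flat space \cite{Stelle,Sibold}. The second is an observation by Percacci,
Perini, Narain and Rahmede \cite{Perini,NarainPercacci,NarainRahmede}. In
truncations of scalar-tensor gravity, they found a block-triangular stability
matrix whose diagonal blocks differ by multiples of $d-2$. Unlike a minimally
coupled scalar, the ghost appears undifferentiated in its vertex with the
graviton. We show that the Landau-DeWitt gauge nevertheless enforces the same
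structure, and does so exactly.

We work in $d\geq3$ Euclidean dimensions and write the metric as
$\gamma_{\mu\nu}=\bar g_{\mu\nu}+h_{\mu\nu}$. Indices are moved with the
background metric $\bar g$, whose covariant derivative is $\bar D$, and
$\int_x=\int d^dx\sqrt{\bar g}$. The gauge condition is
\begin{equation}
F_\mu[h]=\bar D^\nu h_{\mu\nu}-\beta\,\bar D_\mu h^\nu{}_\nu,\qquad\beta\neq1,
\end{equation}
where $\beta=(1+\rho)/d$ in the notation of \cite{EGS}. The gauge-fixing and
ghost actions are
\begin{equation}
S_{\text{gf}}=\frac1{2\alpha}\int_xF_\mu F^\mu,\qquad
S_{\text{gh}}=-\int_x\bar c^\mu F_\mu[\Lie_c\gamma],
\label{eq:Sgh}
\end{equation}
with the Lie derivative $\Lie_c$. A central role is played by
\begin{equation}
\sigma_{\mu\nu}=\Lie_c\bar g_{\mu\nu}=2\bar D_{(\mu}c_{\nu)},\qquad
\bs_{\mu\nu}=2\bar D_{(\mu}\bar c_{\nu)} .
\end{equation}
We denote by $\cS$ the class of functionals and local operators which contain
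the ghosts only through $\sigma$ and $\bs$. Their dependence on $h$ and $\bar
g$ is restricted only by background covariance. The actions
\begin{equation}
\Gamma_k=S_{\text{gf}}+S_{\text{gh}}+W_k[h,\sigma,\bs;\bar g],\qquad
W_k\in\cS,
\label{eq:T}
\end{equation}
form what we call the \emph{gravitational sector} $\cT$. It contains all
ghost-free operators, the ghost wave function renormalisation, and infinitely
many derivative interactions of the ghosts. The curvature-ghost couplings lead
out of $\cT$. The scalar ones are
\begin{equation}
\Gamma_{\text{R\,gh}}=\sum_{n=1}^d\sum_i\bar\zeta_{n,i}
\int_x(\bar c_\mu c^\mu)^n\,O_i,
\label{eq:Rgh}
\end{equation}
where the $\int_xO_i$, with $O_i\in\cS$, run over a basis of perturbations of
$\cT$. The coupling of \cite{EGS} corresponds to $n=1$ and
$O=\sqrt{\gamma/\bar g}\,R$.

The regulator may be any background-covariant kernel which is independent of
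$h$, $c$ and $\bar c$. We make the customary assumptions of the functional RG.
The regularised Hessian is invertible, the traces converge and can be
differentiated with respect to the fields, and a trajectory is determined by
its initial condition. For $k>0$, the vertices of $W_k$ with respect to $h$,
$\sigma$ and $\bs$ are continuous at vanishing momenta and curvature; we need
this only for the two- and three-point functions. Statements about the NGFP
presuppose that it exists, i.e., that the dimensionless renormalised vertices
and the anomalous dimensions have finite limits for $k\to\infty$.

\section{Computational method}

Our strategy is to determine how the full field-dependent propagator depends
on the ghosts. No trace has to be evaluated for this purpose.

We start with the Landau-DeWitt limit $\alpha\to0$, which is preserved by the
flow \cite{Ellwanger,LitimPawlowski}. Let $\cH$ be the space of fluctuations
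$(\delta h,\delta c,\delta\bar c)$ with $F[\delta h]=0$. The regularised
Hessian has the form $A+K/\alpha$. Here $K$ comes from $S_{\text{gf}}$ and its
regulator, is field independent, vanishes on $\cH$, and is invertible on the
orthogonal complement $\cH^\perp$. The Schur complement formula gives
\begin{equation}
\STr\ln\Big(A+\frac K\alpha\Big)=\STr\ln A|_{\cH}
+\mathrm{Tr}_{\cH^\perp}\ln\frac K\alpha+\mathcal O(\alpha).
\end{equation}
The flow is one half of the $t$ derivative of this expression, taken on the
regulator only. Up to a functional of $\bar g$ alone, it thus reduces to
\begin{equation}
\partial_t\Gamma_k=\frac12\STr[\cG\,\partial_tR_k],\quad
\cG=\big[(\Gamma_k^{(2)}+R_k)|_{\cH}\big]^{-1}.
\label{eq:landau}
\end{equation}
Besides the TT graviton, $\cH$ contains a scalar graviton mode. The argument
$h$ of $\Gamma_k$ remains unconstrained.

Next, we rewrite the ghost action in two ways. For any symmetric tensor $X$, a
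partial integration yields
\begin{equation}
-\int_x\bar c^\mu F_\mu[X]=\frac12\int_x
(\bs^{\mu\nu}-\beta\bar g^{\mu\nu}\tr\,\bs)X_{\mu\nu}.
\label{eq:antighost}
\end{equation}
This takes care of the antighost. For the ghost, we use that $F_\mu$ is a
covector built covariantly from $h$ and $\bar g$. Its Lie derivative is
therefore the sum of $F[\Lie_ch]$ and of the variation of $F$ under
$\delta\bar g=\Lie_c\bar g=\sigma$. Inserting the variations of the inverse
metric and of the Christoffel symbols, we obtain
\begin{equation}
F_\mu[\Lie_ch]=\Lie_cF_\mu[h]+N_\mu[\sigma,h],
\label{eq:key}
\end{equation}
where
\begin{eqnarray}
N_\mu[\sigma,h]&=&\sigma^{\nu\rho}\bar D_\rho h_{\mu\nu}
+\tfrac12h^{\nu\rho}\bar D_\mu\sigma_{\nu\rho}\nonumber\\
&&+\,h_{\mu\rho}\big(\bar D_\nu\sigma^{\nu\rho}
-\tfrac12\bar D^\rho\tr\,\sigma\big)\nonumber\\
&&-\,\beta\,\bar D_\mu(\sigma^{\nu\rho}h_{\nu\rho}).
\label{eq:N}
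\end{eqnarray}
The first term on the right-hand side of \Eqref{eq:key} vanishes for a
graviton in $\cH$. Hence, the part of $S_{\text{gh}}$ quadratic in
fluctuations from $\cH$ is
\begin{eqnarray}
S_{\text{gh}}^{\text{quad}}&=&-\int_x\delta\bar c^\mu
\big(F_\mu[\Lie_{\delta c}\gamma]+N_\mu[\sigma,\delta h]\big)
\label{eq:hessian}\\
&&+\,\frac12\int_x(\bs^{\mu\nu}-\beta\bar g^{\mu\nu}\tr\,\bs)\,
\Lie_{\delta c}\delta h_{\mu\nu}.\nonumber
\end{eqnarray}
The external ghosts enter only through $\sigma$ and $\bs$. By the chain rule,
the same is true for the Hessian of $W_k$. We conclude that, on any
background,
\begin{equation}
\Gamma_k\in\cT\quad\Rightarrow\quad
\cG=\cG[h,\sigma,\bs;\bar g],\quad\partial_t\Gamma_k\in\cS.
\label{eq:closed}
\end{equation}
The gravitational sector is thus closed under the exact flow, and only $W_k$
runs in \Eqref{eq:T}. As a check, we use \Eqref{eq:hessian} in
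App.~\ref{app:check} to recover the known one-loop value of $\eta_c$.

Now consider a small perturbation of a trajectory in $\cT$. At fixed
regulator, it obeys
\begin{equation}
\partial_t\,\delta\Gamma=\cD\,\delta\Gamma,\qquad
\cD X=-\frac12\STr\big[\cG\,\partial_tR_k\,\cG\,X^{(2)}\big].
\label{eq:lin}
\end{equation}
The same equation governs local composite operators $X(x)$
\cite{Pawlowski,Pagani}. Regulators which depend on running couplings are
treated in App.~\ref{app:reg}. By \Eqref{eq:closed}, $\cD$ is a Grassmann-even
functional differential operator of second order with coefficients in $\cS$.
In particular, it maps $\cS$ to itself.

To find its action on the remaining operators, we choose flat space or a $d$
sphere as the background. We collect the ghosts and their curls in
\begin{equation}
\chi=\big(c_\mu,\ \bar c_\mu,\ \bar D_{[\mu}c_{\nu]},\
\bar D_{[\mu}\bar c_{\nu]}\big).
\end{equation}
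On these backgrounds, there is exactly one Killing vector with a prescribed
value and curl at a point $x$. Two vector fields with the same $\sigma$ differ
by a Killing vector. Consequently, $\chi(x)$ and $(\sigma,\bs)$ are
independent variables which together determine the ghost fields. Every local
operator then has a unique expansion
\begin{equation}
X(x)=\sum_I\chi^I(x)\,O_I(x),\qquad O_I\in\cS,
\label{eq:expansion}
\end{equation}
in monomials $\chi^I$ of degree $|I|$. The sum is finite, since $\chi$ is
Grassmann valued.

When $\cD$ acts on one term of this sum, either both derivatives act on $O_I$,
or at least one of them removes a factor of $\chi$. The coefficients of $\cD$
cannot restore this factor, as they belong to $\cS$. Therefore,
\begin{equation}
\cD(\chi^IO)=\chi^I\,\cD O+\sum_{|J|<|I|}\chi^JO'_J,\qquad O'_J\in\cS.
\label{eq:triangular}
\end{equation}
The linearised flow is block triangular, and each diagonal block is a copy of
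the flow in $\cS$.

For integrated operators, we need a projection onto the couplings that is
insensitive to partial integrations. Covariantly constant ghosts, as used in
\cite{EGS}, do not exist on a sphere, since $\bar D_\mu c_\nu=0$ implies $\bar
R_{\mu\nu}c^\nu=0$. Killing vectors can take their place. We choose a set
$\xi_a$ with $\sum_a\xi_a^\mu\xi_a^\nu=\bar g^{\mu\nu}$. On flat space, these
are the translations. On the sphere, they are the rotation generators of the
embedding space divided by the radius. Define
\begin{eqnarray}
Q_a&=&\int d^dx\,\xi_a^\mu\frac{\delta}{\delta c^\mu},\qquad
\bar Q_a=\int d^dx\,\xi_a^\mu\frac{\delta}{\delta\bar c^\mu},\nonumber\\
P&=&\frac1d\sum_aQ_a\bar Q_a.
\end{eqnarray}
The shifts $Q_a$ and $\bar Q_a$ annihilate $\sigma$ and $\bs$, and thus the
coefficients of $\cD$. It follows that
\begin{equation}
[Q_a,\cD]=[\bar Q_a,\cD]=[P,\cD]=0.
\label{eq:commute}
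\end{equation}
By \Eqref{eq:triangular}, the perturbations
\begin{equation}
\delta\Gamma=\int_x\Big[(\bar c_\mu c^\mu)^nO
+\sum_{|J|<2n}\chi^JO_J\Big]
\label{eq:Vn}
\end{equation}
with $O,O_J\in\cS$ form an invariant subspace of $\cD$. Each shift lowers the
degree in $\chi$ by one, so $P^n$ annihilates the second term. On the first
term, $P$ acts as $\frac1d\,\partial^2/\partial c^\mu\partial\bar c_\mu$. This
gives
\begin{equation}
P^n\,\delta\Gamma=\frac{(n!)^2}{d^n}\binom dn\int_xO,
\label{eq:projection}
\end{equation}
with a nonzero prefactor for $n\leq d$. The couplings $\bar\zeta_{n,i}$ are
the coefficients of $\int_xO$ in the basis $\int_xO_i$. According to
Eqs.~\eqref{eq:commute} and \eqref{eq:projection}, $\int_xO$ itself solves the
linearised flow of the gravitational sector.

On flat space, the argument extends to tensorial couplings $\int_x\bar c_\mu
O^{\mu\nu}c_\nu$. We use only the translations, count the curls as part of the
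coefficients, and leave the indices of $Q_a\bar Q_b$ open. Then
$\int_xO^{\mu\nu}$ solves \Eqref{eq:lin} for any $O^{\mu\nu}$ in which all
ghosts are differentiated.

Finally, we turn to the ghost-graviton vertex of an action in $\cT$ on flat
space. The factors $\sigma$ and $\bs$ already carry one momentum each. At
second order in the momenta, rotational invariance therefore leaves five terms
in $W_k$,
\begin{eqnarray}
&&\tr(\bs\{h,\sigma\}),\quad\tr(\bs h)\,\tr\,\sigma,\quad
\tr\,\bs\;\tr(h\sigma),\nonumber\\
&&\tr(\bs\sigma)\,\tr\,h,\quad\tr\,\bs\;\tr\,h\;\tr\,\sigma .
\label{eq:five}
\end{eqnarray}
Nothing prevents these from running. However, there is a configuration to
which none of them contributes. We take
\begin{eqnarray}
&&h_{33}=-h_{22}=e^{ipx^1},\qquad c_3=e^{ipx^2},\nonumber\\
&&\bar c_3=e^{-ip(x^1+x^2)},
\label{eq:config}
\end{eqnarray}
with all other components zero and Grassmann amplitudes suppressed. The
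graviton is TT and both ghosts are transverse. The only entries of $\sigma$
are $\sigma_{23}=\sigma_{32}=ip\,c_3$. Hence $\tr\,h$, $\tr\,\sigma$ and the
matrix anticommutator $\{h,\sigma\}$ vanish, and so do all five terms. The
classical vertex follows from \Eqref{eq:antighost} with $X=\Lie_ch$, whose
only entries are $X_{23}=X_{32}=ip\,h_{33}c_3$. Since $\bs_{23}=-ip\,\bar
c_3$, the full vertex in this configuration is
\begin{equation}
\Gamma_k^{(\bar chc)}=p^2+o(p^2)\qquad\text{for all }k>0.
\label{eq:taylor}
\end{equation}
This is the analogue of Taylor's theorem which we need.\footnote{It concerns
one component of the vertex with a fluctuating graviton. There is no conflict
with the divergence of the vertex with a background graviton noted in
\cite{Frenkel}.}

\section{Results}

Let $Z_h$ and $Z_c$ be the coefficients of $p^2$ in the flat-space inverse
propagators of the TT graviton and of the transverse ghost. We define
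\begin{equation}
\eta_{h,c}=-\partial_t\ln Z_{h,c},\qquad
\Delta_{h,c}=\tfrac12(d-2+\eta_{h,c}),
\end{equation}
such that $\Delta_h$ and $\Delta_c$ are the scaling dimensions of the fields.
A gravitational perturbation $\sum_i\delta\bar u_i\int_xO_i$ has dimensionless
renormalised couplings $\delta u_i=\nu_i\,\delta\bar u_i$, where $\nu_i$
contains the appropriate powers of $k$, $Z_h$ and $Z_c$ of the unperturbed
trajectory. Then \Eqref{eq:lin} takes the form $\partial_t\delta
u_i=\sum_jB_{ij}\delta u_j$. At the NGFP, $B$ is the stability matrix of the
gravitational sector, with eigenvalues $-\theta_i$.

The dimensionless curvature-ghost couplings are
\begin{equation}
\zeta_{n,i}=\nu_i\,\big(k^{d-2}/Z_c\big)^n\,\bar\zeta_{n,i}.
\end{equation}
By \Eqref{eq:closed}, $\zeta_{n,i}=0$ solves the exact flow. As shown above,
$\bar\zeta_{n,i}$ and $\delta\bar u_i$ obey the same linear equation. This
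yields our main result: the exact linearised flow of the perturbations
\eqref{eq:Vn} around any trajectory in $\cT$ satisfies
\begin{equation}
\partial_t\zeta_{n,i}=n\,(d-2+\eta_c)\,\zeta_{n,i}+\sum_jB_{ij}\,\zeta_{n,j}.
\label{eq:main}
\end{equation}
Couplings with more ghosts only add off-diagonal blocks. The critical
exponents at the NGFP are therefore
\begin{equation}
\theta_{n,i}=\theta_i-n\,(d-2+\eta_c),\qquad n=1,\dots,d.
\label{eq:exponents}
\end{equation}
The coupling of $\bar c_\mu c^\mu$ to the $i$th gravitational scaling operator
is asymptotically free and relevant if $\mathrm{Re}\,\theta_i>d-2+\eta_c$, and
irrelevant if $\mathrm{Re}\,\theta_i<d-2+\eta_c$. As usual, coinciding
exponents in different blocks can induce logarithms in the terms of lower
degree. They do not affect \Eqref{eq:main}.

The ghosts give rise to no other new scaling dimensions outside $\cS$. Indeed,
take any local scaling operator and a term of highest degree in its expansion
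\eqref{eq:expansion}. By \Eqref{eq:triangular}, its coefficient is a scaling
operator in $\cS$. The dimensions of the two operators differ by $\Delta_c$
for each undifferentiated ghost and by $\Delta_c+1$ for each curl.

We can now locate the result of \cite{EGS} within the exact flow. Its tadpole
is the TT part of one diagonal entry of \Eqref{eq:main} in the
Einstein-Hilbert approximation. The same tadpole also generates
$\sqrt\gamma\,\bar c_\mu c^\mu$, which feeds back into $\sqrt\gamma\,R\,\bar
c_\mu c^\mu$. These two operators mix exactly as $\sqrt\gamma$ and
$\sqrt\gamma\,R$ do. In particular, a complex pair of gravitational exponents
is inherited by the ghost couplings.

Our second result relates $\eta_c$ to the graviton. After rescaling the fields
and momenta, the coefficient of $p^2$ in \Eqref{eq:taylor} becomes
$\sqrt{32\pi\GT}$, where
\begin{equation}
\GT=\frac{k^{d-2}}{32\pi Z_hZ_c^2},\qquad
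\partial_t\GT=(d-2+\eta_h+2\eta_c)\,\GT.
\label{eq:GT}
\end{equation}
For the classical action, $Z_c=1$ and $Z_h=1/(32\pi G_{\text N})$, so $\GT$ is
a dimensionless Newton coupling. It is determined by the propagators alone. On
a trajectory in $\cT$ emanating from the NGFP, $\GT$ stays bounded for
$k\to\infty$. This requires
\begin{equation}
\eta_h+2\eta_c\leq2-d .
\label{eq:ineq}
\end{equation}
If the limit $G_{\text T\ast}$ is nonzero, we obtain the sum rule
\begin{equation}
\eta_h+2\eta_c=2-d,\qquad\text{i.e.,}\quad\eta_c=-\Delta_h.
\label{eq:sumrule}
\end{equation}
In this case, \Eqref{eq:exponents} expresses the curvature-ghost exponents
through $\theta_i$ and $\eta_h$ only.

The anomalous dimension $\eta_h$ should not be confused with $\eta_{\text N}$
of single-metric truncations. The ansatz $Z_cS_{\text{gh}}$ used there agrees
with \Eqref{eq:taylor} if its metric is read as $\bar g+h/Z_c$. With this
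reading, $\eta_{\text N}=\eta_h+2\eta_c$, and the sum rule corresponds to the
familiar condition $\eta_{\text N}=2-d$.

For several operators, the solution of \Eqref{eq:lin} is known in closed form,
so that no input for $\theta_i$ is needed. The simplest case is that of
background tensors, where we can even go beyond the linearised flow. At $h=0$,
the general ghost bilinear with at most two derivatives is
\begin{eqnarray}
&&\int_x\Big[\tfrac12Z_c\,\bs^{\mu\nu}\sigma_{\mu\nu}
+Z'\,\tr\,\bs\;\tr\,\sigma+\bar c^\mu Y_{\mu\nu}c^\nu\Big],\nonumber\\
&&Y_{\mu\nu}=(\bar m^2+\bar\zeta_{\text s}\bar R)\,\bar g_{\mu\nu}
+\bar\zeta_{\text t}\bar R_{\mu\nu}.
\label{eq:bilinear}
\end{eqnarray}
Here we have omitted the parity-odd term available in $d=3$, and the Ricci
term of the Faddeev-Popov operator is contained in
$\bs^{\mu\nu}\sigma_{\mu\nu}$. Let us add $\int_x\bar cYc$ with finite
couplings to \Eqref{eq:T}. Its Hessian is field independent, so
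$\partial_t\Gamma_k$ still lies in $\cS$. At this order, an element of $\cS$
contributes only to $Z_c$ and $Z'$. Thus $Y$ does not run. For
$\zeta_{\text{s,t}}=\bar\zeta_{\text{s,t}}/Z_c$ and $m^2=\bar m^2/(Z_ck^2)$,
we find
\begin{equation}
\partial_t\zeta_{\text{s,t}}=\eta_c\,\zeta_{\text{s,t}},\qquad
\partial_tm^2=(\eta_c-2)\,m^2
\label{eq:background}
\end{equation}
on this invariant subspace, to all orders in these couplings.

Equation \eqref{eq:background} also holds for $\alpha\neq0$. The identity
\eqref{eq:antighost} does not use the constraint on $\delta h$, so the
antighost still enters the flow only through $\bs$. A bilinear with two
derivatives then pairs $\bs$ with a symmetric tensor linear in $\bar Dc$,
which is again built from $\sigma$.

Returning to $\alpha=0$, the inequality \eqref{eq:ineq} states that
$\eta_c\leq-\Delta_h$. The couplings $\zeta_{\text{s,t}}$ drop out on flat
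space and hence leave $Z_h$ and $Z_c$ unchanged. For $m^2=0$, both of them are
therefore asymptotically free whenever the graviton field has a positive
scaling dimension, $\eta_h>2-d$.

Two further solutions on flat space involve the dynamical metric. The first is
$\int_xh_{\mu\nu}$, which has a vanishing Hessian and thus the exponent
$d-\Delta_h$. The second is the redundant perturbation \cite{Wegner} generated
by a constant shift of $h$,
\begin{equation}
\int_xE^{\mu\nu}=\frac{\partial}{\partial e_{\mu\nu}}
\Gamma_k[h+e]\Big|_{e=0}.
\end{equation}
Differentiating \Eqref{eq:landau} with respect to $e$ shows that it solves
\Eqref{eq:lin}. Its density can be chosen to contain only differentiated
ghosts, because the term $c^\rho\partial_\rho h_{\mu\nu}$ in $S_{\text{gh}}$
is not affected by the shift. The ghost-free part of $E^{\mu\nu}$ is the full
quantum field equation. For the Einstein-Hilbert action, it is proportional to
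$\sqrt\gamma\,(R^{\mu\nu}-\frac12R\gamma^{\mu\nu}
+\bar\lambda\gamma^{\mu\nu})$, with indices raised by $\gamma$. At the fixed
point, $\Gamma_k$ depends on the amplitude of $h$ through $k^{-\Delta_h}h$, so
the exponent of this perturbation is $\Delta_h$.

Subtracting $d-2+\eta_c$, and using the sum rule in the second step, we obtain
\begin{eqnarray}
\theta[\bar c_\mu h^{\mu\nu}c_\nu]&=&2-\Delta_h-\eta_c=2,
\label{eq:thetah}\\
\theta[\bar c_\mu E^{\mu\nu}c_\nu]&=&\Delta_h-(d-2+\eta_c)=\eta_h.
\label{eq:thetaE}
\end{eqnarray}
These values apply to the trace and to the traceless parts separately. The
latter include a Ricci-ghost coupling, which could not be resolved in
\cite{EGS}. In $d=4$, the coupling to $E^{\mu\nu}$ is relevant precisely if
$\eta_c<-1$.

For orientation, we insert published values for $d=4$. The resulting numbers
inherit the truncation errors of their input. Reference \cite{EG} finds
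$\theta_{1,2}=2.03\pm1.50\,i$ and $\eta_c=-0.78$ in the Landau-DeWitt gauge.
Equation \eqref{eq:exponents} then gives the exponents
\begin{equation}
0.81\pm1.50\,i\quad(n=1),\qquad-0.41\pm1.50\,i\quad(n=2).
\end{equation}
With this input, the scalar curvature-ghost coupling is asymptotically free,
as found in \cite{EGS}. However, it spirals into the origin, and more slowly
than the tadpole value $1.404-\eta_c=2.18$ suggests. The vertex expansion of
\cite{Denz} does not impose the sum rule. Its zero-momentum values
$\eta_h\simeq0.56$ and $\eta_c\simeq-1.28$ are nevertheless compatible with
it. As these two estimates of $\eta_c$ lie on opposite sides of $-1$, they do
not settle the sign of \Eqref{eq:thetaE}.

It remains to decide whether the relevant curvature-ghost couplings are free
parameters of QEG. They are not. A microscopic action obtained by the
Faddeev-Popov procedure belongs to $\cT$, whatever its gravitational part, and
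so does the whole trajectory by \Eqref{eq:closed}. Nor can these couplings be
switched on without violating an identity of the gauge-fixed theory. The
antighost equation of motion, Eq.~(3.7) of \cite{Reuter}, holds unmodified in
the presence of the regulator. It reads
\begin{equation}
\frac1{\sqrt{\bar g}}\frac{\delta\Gamma_k}{\delta\bar c^\mu}=F_\mu[X_k],
\end{equation}
where the symmetric tensor $X_k$ is proportional to the derivative of
$\Gamma_k$ with respect to the source of the BRST variation of $h$. We
integrate this equation against a Killing vector and use
\Eqref{eq:antighost}. The result is $\bar Q_a\Gamma_k=0$, and hence
\begin{equation}
\zeta_{n,i}(k)=0\qquad\text{for all }k.
\label{eq:zero}
\end{equation}
The tensorial couplings vanish for the same reason. So do $m^2$,
$\zeta_{\text s}$ and $\zeta_{\text t}$, as follows by successively using the
Killing vectors of a torus, of the circle in $S^{d-1}\times S^1$, and of
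$S^d$. The exponents found above thus describe the scaling of ghost composite
operators in QEG. They do not enlarge its set of parameters.

\section{Conclusions}

We have reduced the scaling of the non-derivative curvature-ghost couplings in
Quantum Einstein Gravity to that of the gravitational sector. In the
Landau-DeWitt gauge, these couplings have an exact Gau\ss ian fixed point with
exponents $\theta_i-n(d-2+\eta_c)$. This holds for all $d\geq3$, all
$\beta\neq1$ and all regulators, with every graviton mode and every vertex
included. If the coupling $\GT$ is nonzero at the fixed point, $\eta_c$ is in
turn fixed by $\eta_h+2\eta_c=2-d$.

The question raised in \cite{EGS}, whether the curvature-ghost coupling has to
be fixed by experiment, has a negative answer. The flow does not generate it,
and the antighost equation sets it to zero. For this class of operators, the
problem of interpretation discussed in \cite{Eichhorn} does not arise.

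On the technical side, the results rest on the identities \eqref{eq:antighost}
and \eqref{eq:key}, which hold on any background. They suggest building
truncations of the ghost sector from $\sigma$ and $\bs$. Moreover,
\Eqref{eq:GT} provides a running Newton coupling that requires no flow of a
three-point function, and the sum rule offers a test of truncation errors.

We have not proved the existence of the NGFP, and the values of $\theta_i$ and
$\eta_c$ still have to come from approximations. Our argument also leaves open
the scaling of the derivative ghost interactions inside $\cT$. To decide which
of those are independent, the modified Slavnov-Taylor identities have to be
analysed within this smaller space.

\begin{appendix}

\section{Coupling-dependent regulators}\label{app:reg}

Practical regulators often contain running couplings and wave function
renormalisations. A perturbation $\delta\Gamma$ is then accompanied by a
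field-independent change $\delta R_k$. With a dot denoting $\partial_t$,
\Eqref{eq:lin} becomes
\begin{equation}
\delta\dot\Gamma=\cD\,\delta\Gamma
+\tfrac12\STr\big[\cG\,\delta\dot R_k-\cG\,\delta R_k\,\cG\dot R_k\big].
\label{eq:inhom}
\end{equation}
The new term lies in $\cS$ and is annihilated by the shifts, so
\Eqref{eq:main} is unchanged. It does contribute to the stability matrix of
the gravitational sector. We show that the exponents of this matrix are also
exponents of $B$, using the integrability of the flow with respect to the
regulator, cf.~\cite{Pawlowski}.

Let $U=\frac12\STr[\cG\,\delta R_k]$. Then $\dot U$ is the sum of the new term
in \Eqref{eq:inhom} and of
\begin{equation}
-\tfrac12\STr\big[\cG\,\delta R_k\,\cG\,\dot\Gamma_k^{(2)}\big]
=-\tfrac14\,b(\delta R_k,\dot R_k),
\end{equation}
where $b(M,M')=\STr[\cG M\cG\,(\STr\,\cG M')^{(2)}]$. We write $\tilde
M=\cG M\cG$, denote field derivatives by indices, and leave the grading signs
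implicit. Carrying out the two derivatives gives
\begin{equation}
b(M,M')=\tilde M^{ab}\tilde M'^{cd}
\big(2\,\Gamma_{ace}\,\cG^{ef}\,\Gamma_{fbd}-\Gamma_{abcd}\big).
\end{equation}
This is symmetric in $M$ and $M'$. Since $\cD U=-\frac14b(\dot R_k,\delta
R_k)$, the functional $U$ solves \Eqref{eq:inhom}. Hence $\delta\Gamma-U$
solves \Eqref{eq:lin}.

For an eigenperturbation with exponent $\theta\neq0$, $\delta R_k$ is linear
in the variations of the dimensionless couplings and in $\delta\ln
Z_{h,c}=\delta\eta_{h,c}/\theta$. In dimensionless variables, $U$ thus scales
as $k^{-\theta}$, like $\delta\Gamma$. So $-\theta$ is an eigenvalue of $B$,
unless $\delta\Gamma=U$. In that exceptional case, the perturbation is merely
the response to a change of the regulator. The argument uses the exact flow;
within a truncation, the two stability matrices can have different spectra.

\section{One-loop check}\label{app:check}

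Since the external momenta are already factored out in \Eqref{eq:hessian},
$\eta_c$ can be computed with constant traceless $\sigma$ and $\bs$. We take
flat space with $d=4$, $\beta=1/4$ and vanishing cosmological constant. The
two vertices are $\int_xV_\rho\,\delta c^\rho$ and $-\int_x\delta\bar c^\mu
N_\mu$, where
\begin{eqnarray}
V_\rho&=&\tfrac12\bs^{\mu\nu}\partial_\rho\delta h_{\mu\nu}
-\bs^{\mu\nu}\partial_\mu\delta h_{\nu\rho},\nonumber\\
N_\mu&=&\sigma^{\nu\rho}\partial_\rho\delta h_{\mu\nu}
-\tfrac14\sigma^{\nu\rho}\partial_\mu\delta h_{\nu\rho}.
\end{eqnarray}
In terms of the transverse, longitudinal and TT projectors, the ghost and
graviton propagators at loop momentum $\ell$ are
\begin{equation}
\frac{\Pi_{\text T}+\frac23\Pi_{\text L}}{\ell^2(1+r)},\qquad
32\pi G_{\text N}\,
\frac{\Pi_{\text{TT}}-\frac16\,\delta\otimes\delta}{\ell^2(1+r)},
\end{equation}
with the shape function $r=1/(e^{\ell^2/k^2}-1)$.

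The angular average of the loop has three contributions, which we quote in
units of $\bs^{\mu\nu}\sigma_{\mu\nu}$. The TT graviton gives
$-\frac53\cdot\frac16$ with the transverse ghost and
$-\frac18\cdot\frac23\cdot\frac59$ with the longitudinal ghost. The conformal
mode gives $\frac16(\frac16+\frac23\cdot\frac1{12})$. The sum is
$-\frac{31}{108}$. Comparing with \Eqref{eq:bilinear}, we obtain
\begin{eqnarray}
\eta_c&=&\frac{31}{54}\,32\pi G_{\text N}\int\frac{d^4\ell}{(2\pi)^4}\,
\partial_t\frac1{\ell^2(1+r)^2}\nonumber\\
&=&-\frac{31}{9\pi}\,G_{\text N}k^2 ,
\end{eqnarray}
in agreement with Eq.~(16) of \cite{EG} at $\alpha=0$.

\end{appendix}

\end{document}
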